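\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{ThK}{Theorem (Kleshchev)}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}

\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\A}{\mathsf A}
\newcommand{\hA}{\hat{\mathsf A}}
\newcommand{\hT}{\hat T}
\newcommand{\se}{\mathsf e}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bi}{{\boldsymbol i}}
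\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\sM}{\sim_{\mathrm{sMor}}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[RoCK blocks of queer Schur superalgebras]{RoCK blocks of queer Schur superalgebras and generalized Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev described the RoCK spin blocks of symmetric groups by means of the generalized Schur algebra of a Brauer tree superalgebra. We extend his theorem to the queer Schur superalgebras $Q(n,r)$, from which the spin blocks are obtained by truncation. In every odd characteristic, for every defect and every $n$, a RoCK block of $Q(n,r)$ is Morita superequivalent, up to a Clifford factor, to an explicit truncation of the generalized Schur algebra of a Brauer tree superalgebra with one added vertex. For $n\ge r$ this describes all blocks of $Q(n,r)$ up to derived equivalence.
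\end{abstract}

\maketitle

\section{Introduction}

\subsection{Queer Schur superalgebras and generalized Schur algebras}
Let $\F$ be an algebraically closed field of characteristic $p=2\ell+1\geq 3$, and let $\cC_r$ be the Clifford superalgebra of rank $r$. The \emph{Sergeev superalgebra} $\cY_r=\cC_r\rtimes\Si_r$ is the tensor product of $\cC_r$ with the twisted group superalgebra of $\Si_r$, so it carries the spin representation theory of the symmetric group. It acts on the right on the $r$th tensor power of $V_n=\F^n\otimes\cC_1$, and the \emph{queer Schur superalgebra} is
$$Q(n,r):=\End_{\cY_r}(V_n^{\otimes r}).$$
Its supermodules are the polynomial representations of degree $r$ of the supergroup $Q(n)$. The irreducible ones, $L(\la)$, are labeled by the $p$-strict partitions of $r$ with at most $n$ parts. If $n\ge r$ then $\cY_r$ is an idempotent truncation of $Q(n,r)$, and the truncation retains only the $L(\la)$ with $\la$ restricted \cite{BK1}.

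The superblocks $\cY^{\rho,d}$ of $\cY_r$ are labeled by a $\bar p$-core $\rho$ and a weight $d$ with $|\rho|+dp=r$. Each of them determines a direct factor $Q^{\rho,d}(n)$ of $Q(n,r)$. We call this factor a block, although it may decompose further when $n$ is small. Its irreducible supermodules are the $L(\la)$ with core $\rho$, so it is non-zero exactly when $n$ is at least the number $h(\rho)$ of parts of $\rho$. Following Kleshchev and Livesey \cite{KL}, the block is \emph{RoCK} if $\rho$ is $d$-Rouquier, see \S\ref{SSPar}.

Let $\A_\ell$ be the Brauer tree superalgebra of \S\ref{SSA}, with vertices $0,\dots,\ell-1$, and let $T^{\A_\ell}(d,d)$ be its generalized Schur algebra. The following is the main result of \cite{K2}, stated for $\cY_r$. The case $d<p$ is due to \cite{KL}. We write $\sM$ for Morita superequivalence.

\begin{ThK}
Let $\cY^{\rho,d}$ be a RoCK block. Then $\cY^{\rho,d}\sM T^{\A_\ell}(d,d)$ if $h(\rho)$ is even, and $\cY^{\rho,d}\sM T^{\A_\ell}(d,d)\otimes\cC_1$ if $h(\rho)$ is odd.
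\end{ThK}

We extend this theorem from $\cY_r$ to all of the superalgebras $Q(n,r)$. Let $\hA_\ell$ be the quotient of $\A_{\ell+1}$ by the cycle at its last vertex $\ell$. The superalgebra $T^{\hA_\ell}(d,d)$ has a weight idempotent $\xi_\bla$ for each tuple $\bla=(\la^{(0)},\dots,\la^{(\ell)})$ of compositions with $d$ entries each and of total size $d$. For $m\ge0$, let $\xi^{[m]}$ be the sum of those $\xi_\bla$ for which $\la^{(0)}_s=0$ whenever $s>m$, and put
$$\hT^{[m]}_d:=\xi^{[m]}\,T^{\hA_\ell}(d,d)\,\xi^{[m]}.$$
This is the whole of $T^{\hA_\ell}(d,d)$ when $m\ge d$.

\begin{ThA}
Let $\rho$ be a $d$-Rouquier $\bar p$-core, let $n\ge h(\rho)$, and put $m=n-h(\rho)$.
\begin{enumerate}
\item[(i)] If $h(\rho)$ is even, then $Q^{\rho,d}(n)\sM\hT^{[m]}_d$.
\item[(ii)] If $h(\rho)$ is odd, then $Q^{\rho,d}(n)\sM\hT^{[m]}_d\otimes\cC_1$.
\end{enumerate}
\end{ThA}

For $n\ge r$, truncation to $\cY^{\rho,d}$ corresponds to discarding the vertex $\ell$, and gives back Kleshchev's theorem. That theorem is an ingredient of our proof. Combining our argument with the Rickard complexes of \cite{CR,ELV,BK3}, we also reach the blocks that are not RoCK.

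\begin{ThB}
Let $\rho$ be any $\bar p$-core and $n\ge|\rho|+dp$. Then $Q^{\rho,d}(n)$ is derived equivalent to $T^{\hA_\ell}(d,d)$ if $h(\rho)$ is even, and to $T^{\hA_\ell}(d,d)\otimes\cC_1$ if $h(\rho)$ is odd.
\end{ThB}

The model for these statements is the theory in type $A$. There, RoCK blocks of symmetric groups were described in \cite{CK,EK2}. RoCK blocks of Schur algebras were studied for $d<p$ by Chuang and Tan \cite{CT}. A description for all $d$ was proposed by Turner \cite[Conjecture 178]{T}, and in terms of extended zigzag Schur algebras by Kleshchev and Muth \cite{KM2}. Our $\hA_\ell$ is the spin counterpart of their extended zigzag algebra. Since $Q(n,r)$ is not quasi-hereditary in general, our proof makes no use of the theory of quasi-hereditary covers.

\subsection{Young supermodules}
Let $H_\theta$ be the cyclotomic quiver Hecke superalgebra attached to $\cY^{\rho,d}$ by Kang, Kashiwara and Tsuchioka \cite{KKT}. The block component of $V_n^{\otimes r}$ gives a right $H_\theta$-supermodule $U_\theta(n)$. Direct sums of its summands are called \emph{Young supermodules of height at most $n$}. Let $\xi^J\in T^{\hA_\ell}(d,d)$ be the sum of the $\xi_\bla$ with $\la^{(\ell)}=0$. The truncation by $\xi^J$ is $T^{\A_\ell}(d,d)$. Theorem A follows from the next result, proved as Theorem~\ref{TYoung}.

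\begin{ThC}
Let $\rho$ be $d$-Rouquier and $m\ge0$. Kleshchev's Morita superequivalence between $H_\theta$ and $T^{\A_\ell}(d,d)$ takes the indecomposable Young supermodules of height at most $h(\rho)+m$ precisely to the indecomposable summands of $\xi^{[m]}\,T^{\hA_\ell}(d,d)\,\xi^J$.
\end{ThC}

The proof has five steps.

(1) The idempotent $\xi^J$ has the double centralizer property (Proposition~\ref{PDouble}).

(2) The supermodules $\xi_\bla T^{\hA_\ell}(d,d)\xi^J$ are tensor products of projectives with products of exterior powers $\La^\mu$. Whether $\La^\mu$ is a summand of a given supermodule can be decided after truncation to the wreath superproduct (Lemma~\ref{LSplit}).

(3) On $Q(n)$-supermodules, translation along a Gelfand--Graev word commutes with tensoring by a Frobenius twist, and the two functors agree on the core modulo a Serre subcategory. It follows that every $\La^\mu$ is a Young supermodule (Proposition~\ref{PTop}).

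(4) Tensoring with a projective corresponds to induction (Proposition~\ref{PInd}), which preserves Young supermodules. A count shows that all Young supermodules arise in this way.

(5) To treat small $n$, we determine how induction changes the height (Lemma~\ref{LHeight}).

For polynomial functors in type $A$, the commutation used in (3) appears in \cite{HY}.

\section{Preliminaries}

\subsection{General conventions}
Put $I=\{0,\dots,\ell\}$ and $J=\{0,\dots,\ell-1\}$. We fix a sufficiently large complete discrete valuation ring $\Bbbk$ of characteristic $0$ with residue field $\F$. Unless $\Bbbk$ is mentioned, superalgebras and supermodules are finite dimensional over $\F$. Tensor products follow the sign rule. Isomorphisms of supermodules may be even or odd, and isomorphism classes are counted accordingly. The superalgebra $\cC_r$ has anticommuting odd generators $c_1,\dots,c_r$ with $c_a^2=1$. It is a matrix superalgebra when $r$ is even.

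For a right $B$-supermodule $X$, the superalgebra $\End_B(X)$ acts on the left. We write $\add X$ for the class of summands of finite direct sums of supermodules isomorphic to $X$. The indecomposables in $\add X$ correspond bijectively to the irreducible $\End_B(X)$-supermodules. If $\add X=\add Y$ then $\End_B(X)\sM\End_B(Y)$.

\begin{Lemma}\label{LCliff}
Let $X$ and $Y$ be right $(B\otimes\cC_m)$-supermodules. Then
$$\End_B(X)\cong\End_{B\otimes\cC_m}(X)\otimes\cC_m.$$
Moreover, $Y\in\add X$ if and only if $Y|_B\in\add X|_B$.
\end{Lemma}

\begin{proof}
By induction we may take $m=1$. The map $\gamma:x\mapsto(-1)^{|x|}xc_1$ is an odd $B$-endomorphism with $\gamma^2=-1$. The involution $f\mapsto(-1)^{|f|}\gamma f\gamma^{-1}$ of $\End_B(X)$ negates $\gamma$, and its fixed subalgebra is $\End_{B\otimes\cC_1}(X)$. This gives the first claim. The supermodule induced from $X|_B$ is the direct sum of $X$ and its twist by $c_1\mapsto-c_1$, and $\gamma$ is an isomorphism between these two. The same holds for $Y$, which gives the second claim.
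\end{proof}

\subsection{Partitions and Rouquier cores}\label{SSPar}
We use the combinatorics of \cite[\S2.3]{KL}. A partition is \emph{$p$-strict} if all its repeated parts are divisible by $p$. It is \emph{restricted} if moreover $\la_a-\la_{a+1}\le p$ for all $a$, with strict inequality when $p\mid\la_a$. The nodes of each row have \emph{residues}
$$0,1,\dots,\ell-1,\ell,\ell-1,\dots,1,0,$$
repeated with period $p$. The \emph{content} $\cont(\la)=\sum_{i\in I}m_i\alpha_i$ records the number $m_i$ of nodes of residue $i$. Note that $m_0$ has the same parity as the number of parts prime to $p$. Put $\delta=\cont((p))$.

The \emph{$\bar p$-core} $\rho$ of $\la$ is obtained by subtracting $p$ from parts and deleting pairs of parts with sum $p$, for as long as possible. Thus $\rho\subseteq\la$, and $\cont(\la)=\cont(\rho)+d\delta$, where $d$ is the \emph{weight}. The content determines $\rho$ and $d$. Let $b_i(\la)$ be the number of parts congruent to $i$ modulo $p$. For $1\le i\le\ell$, the difference $b_i-b_{p-i}$ is the same for $\la$ and $\rho$. The parts of $\rho$ congruent to $i$ are $i,i+p,\dots,i+(b_i(\rho)-1)p$.

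The case $d=0$ of our theorems is trivial, so we let $d\ge1$. A core $\rho$ is \emph{$d$-Rouquier} if
$$b_1(\rho)\ge d\quad\text{and}\quad b_{i+1}(\rho)\ge b_i(\rho)+d-1\quad(1\le i<\ell).$$
Then $b_{p-i}(\rho)=0$ for $1\le i\le\ell$. Also $\rho_1,\dots,\rho_d$ are congruent to $\ell$, and consecutive ones differ by $p$.

\begin{Lemma}\label{LComb}
Let $\rho$ be $d$-Rouquier and $1\le k\le d$.
\begin{enumerate}
\item[(i)] The $p$-strict partitions $\la$ with core $\rho$ and weight $k$ are in bijection with the multipartitions $(\la^{(0)},\dots,\la^{(\ell)})$ of $k$, in such a way that $h(\la)=h(\rho)+h(\la^{(0)})$.
\item[(ii)] Let $\la$ have core $\rho$ and weight $k-1$. If $\la+(p)$ dominates $\rho+p\mu$ for a partition $\mu$ of $k$, then $\la=\rho+p\nu$ for a partition $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $b_i(\la)=b_i(\rho)+b_{p-i}(\la)$ for $1\le i\le\ell$. If some $b_{p-i}(\la)$ were positive, we would get
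$$|\la|\ge|\rho|+(i+pb_i(\rho))+(p-i)>|\rho|+pd.$$
So they all vanish. Let $p\la^{(0)}$ consist of the parts divisible by $p$. For $1\le i\le\ell$, let $p\la^{(i)}$ be the list of differences between the parts of $\la$ and of $\rho$ that are congruent to $i$. Every multipartition of $k$ occurs, since $b_i(\rho)\ge k$.

(ii) Dominance gives $\sum_{a\le k}(\la_a-\rho_a)\ge p(k-1)=|\la|-|\rho|$. Since $\rho\subseteq\la$, we get $\la_a=\rho_a$ for $a>k$. By the proof of (i), $b_\ell(\la)=b_\ell(\rho)$, so $\la_1,\dots,\la_k$ are congruent to $\ell$. They are distinct, so the non-negative integers $(\la_a-\rho_a)/p$ are weakly decreasing.
\end{proof}

\section{Extended Brauer tree superalgebras and generalized Schur algebras}

\subsection{The superalgebras $\A_\ell$ and $\hA_\ell$}\label{SSA}
Consider the quiver with vertex set $J$, a loop $u$ at $0$, and an arrow $a^{[i,j]}=e^{[i]}a^{[i,j]}e^{[j]}$ whenever $|i-j|=1$. In its path algebra, set to zero the paths of length three and the paths of length two that are not cycles. Identify all cycles of length two at $j$, and call the result $c^{[j]}$. This defines $\A_\ell$. Its \emph{path basis} consists of the $e^{[j]}$, the arrows and the $c^{[j]}$. We grade by path length, and the parity is the length modulo $2$. Put
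$$\hA_\ell:=\A_{\ell+1}/(c^{[\ell]}).$$
Truncating either $\hA_\ell$ or $\A_{\ell+1}$ by $1-e^{[\ell]}$ gives $\A_\ell$. We refer to vertices as \emph{colors}.

\subsection{Generalized Schur algebras}
Let $A$ be one of $\A_\ell$, $\A_{\ell+1}$, $\hA_\ell$, for the moment over $\Bbbk$. The invariants $(M_n(A)^{\otimes k})^{\Si_k}$, summed over $k$, carry the supercommutative shuffle product $*$. A \emph{monomial} is a $*$-product with one factor for each path basis element $b$ and each matrix unit $E_{s,t}$. The factor is $(bE_{s,t})^{\otimes a}$ if $b$ is an idempotent, and $(bE_{s,t})^{*a}$ otherwise. Here $a\ge0$, and $a\le1$ if $b$ is odd. The monomials of length $k$ form a basis of a graded subsuperalgebra $T^A(n,k)$ of $M_n(A)^{\otimes k}$, see \cite[Proposition 3.12]{KM1}. Over $\F$ it is defined by base change.

A \emph{weight} $\bla=(\la^{(i)}_s)$ assigns a non-negative integer to each color $i$ and each row $s\in\{1,\dots,n\}$. The idempotent $\xi_\bla$ is the $*$-product of the elements $(e^{[i]}E_{s,s})^{\otimes\la^{(i)}_s}$. Let $n\ge k$. We need the following facts from \cite{EK1,KM1}; see also \cite[\S5]{K2}.

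\begin{enumerate}
\item[(T1)] Over $\Bbbk$ we have $T^A(n,k+l)\subseteq T^A(n,k)\otimes T^A(n,l)$. This defines a symmetric tensor product of supermodules over $\F$.
\item[(T2)] The degree zero part is the direct sum of the products $\bigotimes_iS(n,k_i)$ of classical Schur algebras, over all \emph{color contents} $(k_i)$ with sum $k$. The irreducible supermodules are inflated from it, and are labeled by multipartitions.
\item[(T3)] For $A=\A_\ell$ or $\A_{\ell+1}$, the superalgebra $T^A(n,k)$ has a symmetrizing form.
\item[(T4)] Let $\xi_\om=E_{1,1}*\dots*E_{k,k}$. Then $T^A(n,k)\xi_\om\cong(A^{\oplus n})^{\otimes k}$, and the truncation by $\xi_\om$ is the wreath superproduct $W_k(A)=A^{\otimes k}\rtimes\Si_k$. We have
$$\xi_\bla T^A(n,k)\xi_\om\cong M_\bla:=\F\otimes_{\F\Si_\bla}e^\bla W_k(A),$$
with generator $m_\bla$ of degree zero. Here the parts of $\bla$ are read row by row, $\Si_\bla$ is the corresponding Young subgroup, and $e^\bla\in A^{\otimes k}$ lists the colors. The mirror statement holds for $\xi_\om T^A(n,k)\xi_\bla$, with a generator $m'_\bla$, and $m'_\bla m_\bla=e^\bla\sum_{w\in\Si_\bla}w$.
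\end{enumerate}

From now on $0\le k\le d$, and
$$T_k:=T^{\A_\ell}(d,k),\qquad\hT_k:=T^{\hA_\ell}(d,k),\qquad W_k:=W_k(\A_\ell).$$
The idempotents $\xi^{[m]},\xi^J\in\hT_k$ are defined as in the introduction, so that $\xi^J\hT_k\xi^J=T_k$. The symbol $\xi_\om$ will refer to $T_k$ unless we say otherwise. By (T2) and \cite[\S6.5]{G}, the irreducible supermodules over $\xi^{[m]}\hT_k\xi^{[m]}$ are labeled by the multipartitions of $k$ with $h(\la^{(0)})\le m$.

\subsection{The double centralizer property}
Tensor decompositions of the following kind are used in \cite{KW}. Let $\bla$ and $\bnu$ be weights of sizes $k$ and $l$ with disjoint supports. Then
\begin{equation}\label{ETensor}
\xi_{\bla+\bnu}\hT_{k+l}\longrightarrow\xi_\bla\hT_k\otimes\xi_\bnu\hT_l,\qquad t\mapsto(\xi_\bla\otimes\xi_\bnu)t,
\end{equation}
is an isomorphism of right supermodules. Indeed, each monomial on the left is, up to sign, $x*y$ for unique monomials $x\in\xi_\bla\hT_k$ and $y\in\xi_\bnu\hT_l$. It is sent to $x\otimes y$, since the idempotent kills every non-trivial shuffle. The same holds for $T$ in place of $\hT$.

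Let $P_i^{(k)}=\xi_\bla\hT_k$, where $\bla$ has a single part $k$, of color $i$. Up to isomorphism this does not depend on the row of that part. Write $P_i=P_i^{(1)}$. By (\ref{ETensor}),
\begin{equation}\label{EProj}
\xi_\bla\hT_k\cong\bigotimes_{s,i}P_i^{(\la^{(i)}_s)}.
\end{equation}
Conversely, every such product of total size $k\le d$ is isomorphic to some $\xi_\bla\hT_k$. The space $e^{[\ell]}\hA_\ell$ has basis $e^{[\ell]},a^{[\ell,\ell-1]}$, and $p$ is odd. Hence
\begin{equation}\label{EInv}
P_\ell^{(k)}\cong(P_\ell^{\otimes k})^{\Si_k}.
\end{equation}

The zigzag analogue of the next result is studied in \cite{KM1}.

\begin{Proposition}\label{PDouble}
Left multiplication gives an isomorphism $\hT_k\cong\End_{T_k}(\hT_k\xi^J)$.
\end{Proposition}

\begin{proof}
Call a right $\hT_k$-supermodule $X$ \emph{closed} if the natural map
$$X\to\Hom_{T_k}(\hT_k\xi^J,X\xi^J)$$
is bijective. Direct sums and summands of closed supermodules are closed. By left exactness, so is the kernel of a map between closed supermodules. We must show that each $\xi_\bla\hT_k$ is closed.

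Let $T'=T^{\A_{\ell+1}}(d,k)$. The surjection $T'\to\hT_k$ kills exactly the monomials that involve $c^{[\ell]}$. It therefore identifies $\xi^JT'$ with $\xi^J\hT_k$, and $T'\xi^J$ with $\hT_k\xi^J$. The symmetrizing form of $T'$ pairs these two spaces perfectly, and it restricts to a symmetrizing form on $T_k$. So the composite
$$\xi^J\hT_k\to\Hom_{T_k}(\hT_k\xi^J,T_k)\cong(\hT_k\xi^J)^*$$
is bijective. Thus $\xi^J\hT_k$ is closed, and so is every product $X$ of supermodules $P_j^{(a)}$ with $j\in J$.

The path basis shows that there is an exact sequence
$$0\to P_\ell\to P_{\ell-1}\to P_{\max(\ell-2,0)}.$$
The first map is left multiplication by $a^{[\ell-1,\ell]}$. The second is left multiplication by $a^{[\ell-2,\ell-1]}$, or by $u$ if $\ell=1$. Tensor this sequence with $X\otimes P_\ell^{\otimes(t-1)}$. Induction on $t$ shows that all the supermodules $X\otimes P_\ell^{\otimes t}$ are closed. By (\ref{EProj}) and (\ref{EInv}), each $\xi_\bla\hT_k$ is the common kernel of endomorphisms $1-s$ of such a supermodule, where $s$ runs over certain transpositions. So it is closed.
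\end{proof}

\subsection{Exterior powers}
For a composition $\mu$ of $k$, define the right $T_k$-supermodule
$$\La^\mu:=P_\ell^{(\mu_1)}\xi^J\otimes P_\ell^{(\mu_2)}\xi^J\otimes\cdots.$$
The space $P_\ell\xi^J$ is purely odd. By (\ref{EInv}), $\La^\mu$ is therefore the inflation of the module $\bigwedge^{\mu_1}\F^d\otimes\bigwedge^{\mu_2}\F^d\otimes\cdots$ over the Schur algebra $S(d,k)$ of color $\ell-1$.

Let $\mathfrak m\subset\A_\ell$ be the span of the path basis elements other than $e^{[\ell-1]}$. The $W_k$-supermodule $\La^\mu\xi_\om$ is killed by the copy of $\mathfrak m$ in each tensor factor. As an $\Si_k$-module it is induced from the sign representation of $\Si_\mu$.

\begin{Lemma}\label{LSplit}
Let $Y$ be a right $T_k$-supermodule. If $\La^\mu\xi_\om$ is a direct summand of the $W_k$-supermodule $Y\xi_\om$, then $\La^\mu$ is a direct summand of $Y$.
\end{Lemma}

\begin{proof}
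Put $X=\La^\mu$ and $X'=X\xi_\om$. We claim that the natural maps
$$X'\otimes_{W_k}\xi_\om T_k\longrightarrow X\longrightarrow\Hom_{W_k}(T_k\xi_\om,X')$$
are bijective. By (T4), on the weight $\bla$ they become the maps
$$(X'e^\bla)_{\Si_\bla}\xrightarrow{\ m'_\bla\ }X\xi_\bla\xrightarrow{\ m_\bla\ }(X'e^\bla)^{\Si_\bla}$$
from the coinvariants to the invariants, and the composite is the orbit sum. All three spaces vanish unless $\bla$ is a composition $\la$ placed in color $\ell-1$.

In that case $\Si_\la$ permutes the wedge monomials in $X'$ up to sign. The orbits correspond to the non-negative integer matrices with row sums $\mu$ and column sums $\la$. If such a matrix has an entry greater than $1$, then some transposition negates a monomial in the orbit. This orbit contributes neither invariants nor coinvariants. The other orbits are free, and $m'_\bla$ sends their representatives, up to sign, to the wedge basis of $X\xi_\bla$. So the first map and the composite are bijective, which proves the claim.

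By adjunction, $W_k$-homomorphisms $X'\to Y\xi_\om$ and $Y\xi_\om\to X'$ extend uniquely to $T_k$-homomorphisms $X\to Y$ and $Y\to X$. By uniqueness, a splitting extends to a splitting.
\end{proof}

\section{Sergeev superalgebras and queer Schur superalgebras}

\subsection{The Kang--Kashiwara--Tsuchioka isomorphism}
Write $s_a=(a,a+1)$. The Jucys--Murphy elements
$$x_a=\sum_{t<a}(1+c_tc_a)(t,a)\in\cY_r$$
commute with one another. The element $x_a$ commutes with $\cY_{a-1}$ and with $c_t$ for $t\ne a$, and it anticommutes with $c_a$. We have
\begin{equation}\label{EJM}
x_{a+1}=s_ax_as_a+(1+c_ac_{a+1})s_a.
\end{equation}
For $\bi\in I^r$, let $e(\bi)$ project onto the joint generalized eigenspace of the $x_a^2$ for the eigenvalues $i_a(i_a+1)$. Fix a square root of each $i(i+1)$, and let $\se(\bi)$ be the analogous idempotent for the $x_a$ and these square roots. For $i_a\ne0$, the element $c_a$ interchanges the two choices of square root.

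Let $\theta=\sum m_i\alpha_i$ with $\sum m_i=r$. Summing $e(\bi)$ and $\se(\bi)$ over the words of content $\theta$ gives idempotents $e_\theta$ and $\se_\theta$. The first is central, and $\cY^{\rho,d}=\cY_re_\theta$ for $\theta=\cont(\rho)+d\delta$.

Let $H_\theta$ be the cyclotomic quiver Hecke superalgebra of type $A_{2\ell}^{(2)}$ and highest weight $\La_0$, with generators $1_\bi,y_a,\psi_a$, as in \cite[\S\S7.1, 9.1]{K2}.

\begin{Theorem}[{\cite[Theorems 3.13, 5.4]{KKT}, see also \cite[\S9.4]{K2}}]\label{TKKT}
The idempotent $\se_\theta$ generates the ideal $\cY_re_\theta$, and there is an isomorphism $H_\theta\otimes\cC_{m_0}\cong\se_\theta\cY_r\se_\theta$ with $1_\bi\mapsto\se(\bi)$. It is local, in the following sense.
\begin{itemize}
\item The image of $y_a1_\bi$ is $\se(\bi)$ times an expression in $x_a,c_a$ that depends only on $i_a$.
\item The image of $\psi_a1_\bi$ is given by an expression in $x_a,x_{a+1},c_a,c_{a+1},s_a$ that depends only on $(i_a,i_{a+1})$.
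\item On $\se(\bi)$, the $t$th generator of $\cC_{m_0}$ is $c_a$, where $a$ is the position of the $t$th zero of $\bi$.
\end{itemize}
\end{Theorem}

The expressions are power series in nilpotent elements, so they can be replaced by polynomials.

\subsection{Polynomial representations}
We have $V_n^{\otimes r}=\bigoplus_\mu M^\mu$, where $\mu$ runs over the compositions of $r$ with $n$ entries and $M^\mu=\F\otimes_{\F\Si_\mu}\cY_r$. Put $Q_\theta(n)=\End_{\cY_r}(V_n^{\otimes r}e_\theta)$. This is $Q^{\rho,d}(n)$ when $\theta=\cont(\rho)+d\delta$.

Fix an integer $N$ larger than every degree under consideration, and write $V=V_N$ and $Q_\theta=Q_\theta(N)$. Let $\zeta_n,\zeta\in Q(N,r)$ be the projections onto $V_n^{\otimes r}$ and $M^{(1^r)}$. The corresponding truncations are $Q(n,r)$ and $\cY_r$.

If $X$ is a $GL_N$-module, let $X^\Fr$ be its pullback along the Frobenius morphism $Q(N)\to GL_N$. The Lie superalgebra $\mathfrak q=\End_{\cC_1}(V)$ acts on $X^\Fr$ by zero. Let $K=\F^N$ be the natural $GL_N$-module, and let $L_{GL}(\mu)$ be the irreducible one of highest weight $\mu$.

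\begin{Theorem}\label{TQ}\leavevmode
\begin{enumerate}
\item[(i)] {\rm\cite{BK1}} The irreducible $Q(N,r)$-supermodules are the $L(\la)$, for the $p$-strict partitions $\la$ of $r$. The partition $\la$ is a weight of $L(\la)$ and dominates all its weights. The type of $L(\la)$ is determined by the parity of the number of parts prime to $p$.
\item[(ii)] {\rm\cite[\S8]{BK2}} If there is a non-split extension between $L(\la)$ and $L(\nu)$, then $\cont(\la)=\cont(\nu)$.
\item[(iii)] {\rm\cite[\S9]{BK2}} Each $p$-strict partition has the form $\la+p\mu$, with $\la$ restricted and $\mu$ a partition. For such $\la$ and $\mu$ we have $L(\la+p\mu)\cong L_{GL}(\mu)^\Fr\otimes L(\la)$.
\item[(iv)] {\rm\cite{S,N,BK1}} The superalgebra $Q(N,r)$ has a $\Bbbk$-free form with semisimple generic fiber. The irreducible supermodules of that fiber are labeled by the strict partitions $\nu$ of $r$. A reduction $\bar L(\nu)$ modulo $p$ has highest weight $\nu$. Moreover, $e(\bi)\zeta\bar L(\nu)\ne0$ if and only if $\nu$ can be built by adding nodes of residues $i_1,\dots,i_r$ in turn, with all intermediate partitions strict.
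\end{enumerate}
\end{Theorem}

By (iv), every superblock of $Q(N,r)$ contains some $\bar L(\nu)$. It then contains $L(\nu)$ and lies in $Q_{\cont(\nu)}$. Together with (ii), this shows that $L(\la)$ belongs to $Q_{\cont(\la)}$ for all $\la$. Also $\zeta_nL(\la)\ne0$ if and only if $h(\la)\le n$. So the irreducible $Q_\theta(n)$-supermodules are labeled by the $\la$ of content $\theta$ with at most $n$ parts.

The operators in the next lemma are standard, compare \cite{HKS}.

\begin{Lemma}\label{LCas}
Let $X$ be a $Q(N,r)$-supermodule. There are right operators $x_a,c_a,s_a$ on $X\otimes V^{\otimes t}$, natural in $X$ and commuting with $Q(N)$, which for $X=V^{\otimes r}$ are given by $x_{r+a},c_{r+a},s_{r+a}$. The operators for $K^\Fr\otimes X$ are obtained from those for $X$ by tensoring with the identity of $K^\Fr$.
\end{Lemma}

\begin{proof}
The operators $c_a$ and $s_a$ act on $V^{\otimes t}$ only. The action of $x_2$ on $V\otimes V$ commutes with $c_1$, so it is given by an element $\Omega\in\mathfrak q\otimes\End_\F(V)$. Let $x_a$ act by $\Omega$ on $(X\otimes V^{\otimes(a-1)})\otimes V$. This is natural in $X$, and it gives $x_{r+a}$ when $X=V^{\otimes r}$. Since $V^{\otimes r}$ is faithful, every $X$ is a subquotient of an object of $\add V^{\otimes r}$. So commutation with $Q(N)$, and all relations among the operators, pass to $X$. The last claim holds because $\mathfrak q$ kills $K^\Fr$.
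\end{proof}

The same subquotient argument shows the following. If $X$ is a $Q_\theta$-supermodule, then the generalized $i(i+1)$-eigenspace of $x_1^2$ on $X\otimes V$ is the component of $X\otimes V$ belonging to $Q_{\theta+\alpha_i}$.

\subsection{Young supermodules}
Put $U_\theta(n)=V_n^{\otimes r}\se_\theta$ and $U_\theta=U_\theta(N)$. By Theorem~\ref{TKKT} and Lemma~\ref{LCliff},
\begin{equation}\label{EEnd}
\End_{H_\theta}(U_\theta(n))\cong Q_\theta(n)\otimes\cC_{m_0}.
\end{equation}
A right $H_\theta$-supermodule has \emph{height at most $n$} if it lies in $\add U_\theta(n)$. It is \emph{Young} if this holds for some $n$; the value $n=r$ is then enough. For right $\cY_r$-supermodules we define height using $\add V_n^{\otimes r}$. By Lemma~\ref{LCliff}, a $\cY_re_\theta$-supermodule $Y$ has height at most $n$ if and only if the $H_\theta$-supermodule $Y\se_\theta$ does.

Let $1_{\theta,\eta}\in H_{\theta+\eta}$ be the sum of the $1_\bi$ over the words $\bi$ that begin with a word of content $\theta$. Put
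$$\Ind_iY=Y\otimes_{H_\theta}1_{\theta,\alpha_i}H_{\theta+\alpha_i},\qquad\Res_iY=Y1_{\theta-\alpha_i,\alpha_i}.$$

\begin{Lemma}\label{LHeight}
Let $Y$ be an $H_\theta$-supermodule of height at most $n$.
\begin{enumerate}
\item[(i)] $\Res_iY$ has height at most $n$ for all $i$.
\item[(ii)] $\Ind_iY$ has height at most $n$ for $i\ne0$.
\item[(iii)] $\Ind_0^tY$ has height at most $n+1$ for all $t\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $Y=U_\theta(n)$. Part (i) holds because $\Res_iY$ is a summand of $U_{\theta-\alpha_i}(n)\otimes V_n$.

For (ii) and (iii), put $\theta'=\theta+t\alpha_i$ and
$$X_t=V_n^{\otimes r}e_\theta\otimes_{\cY_r}\cY_{r+t}e_{\theta'}.$$
The idempotent $\se_\theta\se_{\theta'}$ commutes with $\se_\theta\cY_r\se_\theta$. So Theorem~\ref{TKKT} shows that $X_t\se_{\theta'}$ has the summand
$$Y\otimes_{H_\theta\otimes\cC_{m_0}}\bigl(1_{\theta,t\alpha_i}H_{\theta'}\otimes\cC_{m_0'}\bigr).$$
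Over $H_{\theta'}$ this is a sum of copies of $\Ind_i^tY$. It therefore suffices to bound the height of $X_t$.

Let $X$ be any $\cY_r$-supermodule of height at most $n$. We claim that the endomorphism of $X\otimes_{\cY_r}\cY_{r+1}$ given by left multiplication by $x_{r+1}$ factors through a supermodule of height at most $n$. By naturality we may take $X=M^\mu$. The induced supermodule is then $M^{(\mu,1)}$, with generator $v$ say. For each orbit $B$ of $\Si_\mu$ on $\{1,\dots,r\}$, the endomorphism
$$\vartheta_B:v\mapsto v\Bigl(1+\sum_{a\in B}(a,r+1)\Bigr)$$
factors through the $M^\nu$ obtained by adjoining $r+1$ to $B$, and $\nu$ has at most $n$ parts. Let $c$ be the automorphism $v\mapsto vc_{r+1}$. Then $x_{r+1}$ acts as $\sum_B(\vartheta_B-c\vartheta_Bc)$, which proves the claim.

If $i\ne0$, then $x_{r+1}$ is invertible on $X_1$, and (ii) follows.

Let $i=0$. The supermodule $X_1$ has height at most $n+1$, as every $M^{(\mu,1)}$ does. Suppose that $t\ge2$ and that $X_{t-1}$ has height at most $n+1$. Put $a=r+t-1$. The elements $x_a,x_{a+1},s_a,c_ac_{a+1}$ act on $X_t$ by endomorphisms, and $x_a$ is nilpotent. Consider the quotient of $\End(X_t)$ by the maps that factor through supermodules of height at most $n+1$. By the claim, $x_{a+1}=0$ in this quotient. Then (\ref{EJM}) shows that $x_a$ is invertible there, because $(1+c_ac_{a+1})(1-c_ac_{a+1})=2$. So the quotient is zero, and $X_t$ has height at most $n+1$.
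\end{proof}

\section{RoCK blocks}\label{SRock}
In this section and in \S\ref{SSYoung}, $\rho$ is a $d$-Rouquier core. We write $h=h(\rho)$ and $\theta_k=\cont(\rho)+k\delta$ for $0\le k\le d$.

\subsection{Gelfand--Graev truncation}
We recall the form of Kleshchev's theorem that we need. It rests on \cite{KL,K3}. The superalgebra $H_{\theta_0}$ is a matrix superalgebra, with an even idempotent $1_\rho$ of rank one \cite[\S9.2]{K2}. For $j\in J$ and $t\ge0$, the \emph{Gelfand--Graev word} is
$$\bl^{t,j}=\ell^{(t)}(\ell-1)^{(2t)}\cdots(j+1)^{(2t)}\,j^{(t)}\cdots1^{(t)}\,0^{(2t)}\,1^{(t)}\cdots j^{(t)}.$$
The letters with exponent $2t$ before $j^{(t)}$ are absent when $j=\ell-1$. Let $\bar\bl^{t,j}$ be the ordinary word obtained by replacing each $i^{(a)}$ by $i^a$. The idempotent $1_{\bar\bl^{t,j}}$ is a sum of orthogonal idempotents equivalent to the divided power idempotent $1_{\bl^{t,j}}$. Their number is the product of the factorials of the exponents.

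For a weight $\bla$ of $T_k$, let $\bl^\bla$ be the concatenation of the words $\bl^{t,j}$ for the parts $t=\la_s^{(j)}$, read row by row. Let $f^\bla=1_\rho\otimes1_{\bl^\bla}\in H_{\theta_k}$. For $\bj\in J^k$, write $f^\bj$ for the idempotent attached to $\bl^{1,j_1}\cdots\bl^{1,j_k}$, and put $f_\om=\sum_\bj f^\bj$.

\begin{Theorem}[{\cite[\S\S8.3--8.5, 10.4, 11.2--11.5]{K2}}]\label{TK}
The following hold over $\Bbbk$ and over $\F$.
\begin{enumerate}
\item[(i)] The $f^\bla$ generate $H_{\theta_k}$ as an ideal. There is an algebra isomorphism
$$\Phi_k:\bigoplus_{\bla,\bnu}f^\bnu H_{\theta_k}f^\bla\to T_k,\qquad f^\bla\mapsto\xi_\bla.$$
It preserves degree and parity after each $f^\bla$ is assigned a suitable shift, and the shifts are additive under concatenation. (Degrees in \cite{K2} are twice ours.)
\item[(ii)] The map $\Phi_k$ is obtained as follows. There is an isomorphism $\Xi_k:W_k\to f_\om H_{\theta_k}f_\om$, and there are homogeneous elements $g_\bla$ such that $m_\bla w\mapsto g_\bla\Xi_k(w)$ identifies $M_\bla$ with $f^\bla H_{\theta_k}f_\om$. Then $\Phi_k(x)$ is left multiplication by $x$. Up to sign, $g_\bla$ is the tensor product of $1_\rho$ and one element $g_{t,j}$ for each part of $\bla$, where $g_{1,j}=1_{\bl^{1,j}}$.
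\item[(iii)] There are elements $\dot u,\dot a^{[i,j]}$ on $p$ strands and an even element $\dot s$ on $2p$ strands, independent of $k$, such that
\begin{align*}
\Xi_k(e^\bj)&=f^\bj,&\Xi_k(u_te^\bj)&=(-1)^{k+j_1+\dots+j_k}\,\dot u_tf^\bj,\\
\Xi_k(s_t)&=\dot s_t,&\Xi_k(a^{[i,j]}_te^\bj)&=(-1)^{t-1+j_1+\dots+j_{t-1}}\,\dot a^{[i,j]}_tf^\bj.
\end{align*}
A subscript $t$ places an element in the $t$th tensor factor, or starting at the $t$th group of $p$ strands after the core.
\end{enumerate}
\end{Theorem}

By (i), the functor $\cF:Y\mapsto\bigoplus_\bla Yf^\bla$, with the appropriate parity shifts, is an equivalence from right $H_{\theta_k}$-supermodules to right $T_k$-supermodules. We use it to speak of Young $T_k$-supermodules and their heights.

\subsection{Induction and tensor products}
Let $k+l\le d$, and let $\bla$ be a weight of $T_l$ supported in the rows after the $k$th. For a right $H_{\theta_k}$-supermodule $Y$, put
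$$\Ind^\bla Y=Y\otimes_{H_{\theta_k}}(1\otimes1_{\bl^\bla})H_{\theta_{k+l}}.$$
This is a summand of a composite of functors $\Ind_i$ applied to $Y$.

\begin{Proposition}\label{PInd}
If $\cF Y\cong\La^\mu$, then $\cF(\Ind^\bla Y)\cong\La^\mu\otimes\xi_\bla T_l$.
\end{Proposition}

\begin{proof}
Let $\xi$ be the sum of the $\xi_\bnu\in T_k$ with $\bnu$ supported in the first $k$ rows. By (T2), $B=\xi T_k\xi$ is Morita superequivalent to $T_k$. The functors
$$Y\mapsto\cF(\Ind^\bla Y)\qquad\text{and}\qquad Y\mapsto\cF Y\otimes\xi_\bla T_l$$
are right exact. So each is given by a $(B,T_{k+l})$-bisupermodule, namely its value on the projective generator $\xi T_k$. In both cases this value is $(\xi*\xi_\bla)T_{k+l}$, up to parity; for the second functor we use (\ref{ETensor}). The left action of $x\in B$ is multiplication by
$$\iota(x):=\Phi_{k+l}\bigl(\Phi_k^{-1}(x)\otimes1_{\bl^\bla}\bigr)$$
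in the first case, and by $x*\xi_\bla$ in the second.

We claim that $\iota(x)=\pm\,x*\xi_\bla$ for every homogeneous $x\in\xi_{\bnu'}B\xi_\bnu$. We check this over $\Bbbk$, where an element is determined by its action on the generators $m_\bnu$. Write $xm_\bnu=m_{\bnu'}w$ with $w\in e^{\bnu'}W_ke^\bnu$ homogeneous. Then $x*\xi_\bla$ sends $m_{\bnu+\bla}$ to $m_{\bnu'+\bla}(w\otimes e^\bla)$. By Theorem~\ref{TK}(ii),
$$\bigl(\Phi_k^{-1}(x)\otimes1_{\bl^\bla}\bigr)g_{\bnu+\bla}=\pm\,g_{\bnu'+\bla}\bigl(\Xi_k(w)\otimes f'\bigr),$$
where $f'$ is the idempotent on the last $lp$ strands that corresponds to $e^\bla$.

By Theorem~\ref{TK}(iii), the homomorphisms $w\mapsto\Xi_k(w)\otimes f'$ and $w\mapsto\Xi_{k+l}(w\otimes e^\bla)$ agree on generators, except for a common sign on all the $u_t$. The automorphism $u_t\mapsto-u_t$ of $W_k$ acts on the degree $a$ part of $e^\bi W_ke^\bj$ by the scalar $(-1)^{a+\sum i_t+\sum j_t}$. The claim follows.

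The homomorphism $x\mapsto x*\xi_\bla$ is injective. Hence $\iota(x)=\sigma(x)*\xi_\bla$ for a graded automorphism $\sigma$ of $B$ that fixes every $\xi_\bnu$. It remains to see that $\La^\mu\xi$ is isomorphic to its twist by $\sigma$. This supermodule is inflated from a tilting module for the Schur algebra $S(k,k)$ of color $\ell-1$, see \cite{D}. The restriction of $\sigma$ to $S(k,k)$ preserves formal characters. So it fixes the isomorphism classes of the simple modules, hence those of the Weyl and dual Weyl modules, and hence those of the tilting modules.
\end{proof}

\subsection{Frobenius twists}
Let $m_0$ be the coefficient of $\alpha_0$ in $\theta_0$. Let $\cM_k$ be the category of $(Q_{\theta_k},\cC_{m_0+2k})$-bisupermodules, with even homomorphisms. By (\ref{EEnd}), these are the left supermodules over
$$\tilde Q_k:=\End_{H_{\theta_k}}(U_{\theta_k}).$$
Since $H_{\theta_0}$ is a matrix superalgebra, $L:=U_{\theta_0}1_\rho$ is a simple object of $\cM_0$. Over $Q(N)$ it is a sum of copies of $L(\rho)$.

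Let $Z$ be an irreducible right $\cC_2$-supermodule, so that $\dim Z=2$. For $k<d$ define exact functors $\sF,\sG:\cM_k\to\cM_{k+1}$ by
$$\sF X=(X\otimes V^{\otimes p})\sum_{j\in J}1_{\bl^{1,j}},\qquad\sG X=K^\Fr\otimes Z\otimes X.$$
In $\sF X$, the idempotents act through Theorem~\ref{TKKT} and Lemma~\ref{LCas}. The last two Clifford generators act at the two zeros of $\bl^{1,j}$, and the others act on $X$. In $\sG X$, the first two Clifford generators act on $Z$, and the others act on $X$. The functor $\sG$ takes values in $\cM_{k+1}$ by Theorem~\ref{TQ}(iii), because adding $p$ to a part adds $\delta$ to the content.

We have $\sF^kL=U_{\theta_k}f_\om$. The element $\dot s$ defines a natural endomorphism of $\sF^2$. The flip of the two factors $K^\Fr$ defines a natural endomorphism $\tau$ of $\sG^2$. By locality in Theorem~\ref{TKKT} and by Lemma~\ref{LCas},
\begin{equation}\label{EComm}
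\sF\sG=\sG\sF,\qquad\dot s_{\sG X}=\sG(\dot s_X),\qquad\sF(\tau_X)=\tau_{\sF X}.
\end{equation}

For a partition $\mu$ of $k$, put
$$L_\mu=L_{GL}(\mu)^\Fr\otimes Z^{\otimes k}\otimes L\in\cM_k.$$
By Theorem~\ref{TQ}(iii), $L_\mu$ is a sum of copies of $L(\rho+p\mu)$, and the number of copies is $2^k$ times the multiplicity of $L(\rho)$ in $L$. The multiplicity of $L(\la)$ in an irreducible bisupermodule over $\cC_m$ depends only on $m$ and on the type of $L(\la)$. It doubles when $m$ is replaced by $m+2$, see \cite[\S12.2]{K1}. Since $L(\rho+p\mu)$ and $L(\rho)$ have the same type, $L_\mu$ is simple.

Call an object of $\cM_k$ \emph{negligible} if it has no composition factor of the form $L(\rho+p\mu)$. Let $\bar\cM_k$ be the Serre quotient by the negligible objects. If $X$ is polynomial of degree $p$, then every weight of $L(\la)\otimes X$ is dominated by $\la+(p)$. So by Lemma~\ref{LComb}(ii), $\sF$ and $\sG$ preserve negligible objects. They therefore descend to the categories $\bar\cM_k$, together with (\ref{EComm}).

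Choose an even idempotent $\eps_k\in Q_{\theta_k}$ that acts as $1$ on each $L(\rho+p\mu)$ and as $0$ on the other irreducible supermodules. The exact functor $X\mapsto\eps_kX$ factors through $\bar\cM_k$, and $\eps_k\sG^kL=\sG^kL$.

\begin{Lemma}\label{LOne}
Let $1\le k\le d$.
\begin{enumerate}
\item[(i)] The weight space of $L\otimes V^{\otimes kp}$ of weight $\rho+(kp)$ lies in the joint generalized eigenspace of the $x_a^2$ for the word $(\bar\bl^{1,\ell-1})^k$.
\item[(ii)] After replacing $Z$ by its parity shift if necessary, there is an isomorphism $\varphi:\sF L\to\sG L$ in $\bar\cM_1$.
\item[(iii)] $\eps_kU_{\theta_k}f_\om$ is killed by the copy of $\mathfrak m$ in each tensor factor of $W_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $L'$ be the $\rho$-weight space of $L$. For each $t$, the weight $\rho+(t)$ dominates all weights of $L\otimes V^{\otimes t}$, and its weight space is $L'\otimes V_1^{\otimes t}$. The only composition factor having this weight is $L(\rho+(t))$. So this weight space lies in the component of content $\cont(\rho+(t))$. By the observation following Lemma~\ref{LCas}, the word we want lists the residues of the nodes added to the first row of $\rho$. Since $\rho_1\equiv\ell$, these residues are $\ell,\ell-1,\dots,1,0,0,1,\dots,\ell-1$, repeated $k$ times.

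(ii) The weight space in (i) for $k=1$ has dimension $2^p\dim L'$. Choosing a square root at each of the $p-2$ non-zero letters divides the dimension by $2^{p-2}$. Passing to the divided power $0^{(2)}$ divides it by $2$. So the $(\rho+(p))$-weight space of $\sF L$ has dimension $2\dim L'$, and it lies in the summand of color $\ell-1$. The same weight space of the simple object $\sG L=L_{(1)}$ also has dimension $2\dim L'$. Hence $\sF L$ has exactly one non-negligible composition factor, and this factor is $\sG L$ up to parity.

(iii) By the proof of (ii), $\eps_1\sF L$ is irreducible over $\eps_1\tilde Q_1\eps_1$, and it is killed by $e^{[j]}$ for $j\ne\ell-1$. Its product with the radical of $\A_\ell$ is a proper subsupermodule, hence zero. So $(\sF L)\mathfrak m$ is negligible, and therefore so is $\sF^{k-1}((\sF L)\mathfrak m)$. By Theorem~\ref{TK}(iii), the latter is the product of $\sF^kL$ with the copy of $\mathfrak m$ in the first tensor factor. Conjugating by $\Si_k$ gives the claim for the other factors.
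\end{proof}

\begin{Proposition}\label{PTop}
For every composition $\mu$ of $k\le d$, the $T_k$-supermodule $\La^\mu$ is Young.
\end{Proposition}

\begin{proof}
Define isomorphisms $\varphi_k:\sF^kL\to\sG^kL$ in $\bar\cM_k$ by $\varphi_0=1$ and $\varphi_k=\sG^{k-1}(\varphi)\circ\sF(\varphi_{k-1})$. Since $\sF\sG=\sG\sF$,
\begin{equation}\label{EPhi}
\varphi_{a+b}=\sG^a(\varphi_b)\circ\sF^b(\varphi_a).
\end{equation}

We first show, when $d\ge2$, that $\varphi_2$ carries $\dot s_L$ to $-\tau_L$. We have $\sG^2L=L_{(2)}\oplus L_{(1,1)}$, and $\tau_L$ acts on these non-isomorphic simple objects by $1$ and $-1$. The involution $\dot s_L$ acts on each of them by a sign.

Let $\bla$ have the single part $2$, of color $\ell-1$. On the summand of colors $(\ell-1,\ell-1)$, the element $1+s_1=m'_\bla m_\bla$ factors through $U_{\theta_2}f^\bla$. The word $\bar\bl^{2,\ell-1}$ begins with $\ell,\ell$. So by Lemma~\ref{LOne}(i), $U_{\theta_2}f^\bla$ does not have the weight $\rho+(2p)$. Hence the sign on $L_{(2)}$ is $-1$.

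Suppose that the sign on $L_{(1,1)}$ is also $-1$. Choose primitive even idempotents $\eps,\eps'\in\eps_2\tilde Q_2\eps_2$ that do not kill $L_{(2)}$ and $L_{(1,1)}$ respectively. By Lemma~\ref{LOne}(iii), both $\eps U_{\theta_2}f_\om$ and $\eps'U_{\theta_2}f_\om$ are non-zero sums of copies of $\La^{(2)}\xi_\om$. By Lemma~\ref{LSplit}, the indecomposable supermodules $\cF(\eps U_{\theta_2})$ and $\cF(\eps'U_{\theta_2})$ are then both isomorphic to $\La^{(2)}$. This is impossible, since $\eps$ and $\eps'$ belong to different irreducible supermodules over $\tilde Q_2=\End(U_{\theta_2})$. So $\varphi_2$ carries $\dot s_L$ to $-\tau_L$.

Now let $1\le t<k$, and put $a=t-1$ and $b=k-t-1$. The element $s_t\in W_k$ acts on $\sF^kL$ as $\sF^b(\dot s_{\sF^aL})$. By (\ref{EPhi}),
$$\varphi_k=\sG^{a+2}(\varphi_b)\circ\sF^b\sG^a(\varphi_2)\circ\sF^{b+2}(\varphi_a).$$
By naturality and (\ref{EComm}), the three factors, read from right to left, carry this action successively to
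$$\sF^b\sG^a(\dot s_L),\qquad-\sF^b\sG^a(\tau_L)=-\sG^a(\tau_{\sF^bL}),\qquad-\sG^a(\tau_{\sG^bL}).$$
The last map is minus the flip of the $t$th and $(t+1)$st factors $K^\Fr$ of $\sG^kL$.

Applying $\eps_k$, we find that the $\Si_k$-module $\eps_kU_{\theta_k}f_\om$ is a non-zero sum of copies of $K^{\otimes k}\otimes\mathrm{sgn}$. The latter has a summand induced from the sign representation of $\Si_\mu$. By Lemma~\ref{LOne}(iii), $\La^\mu\xi_\om$ is therefore a summand of the $W_k$-supermodule $\cF(\eps_kU_{\theta_k})\xi_\om$. Lemma~\ref{LSplit} now shows that $\La^\mu$ is a summand of $\cF(U_{\theta_k})$.
\end{proof}

\section{RoCK blocks and generalized Schur algebras}

\subsection{Young supermodules in RoCK blocks}\label{SSYoung}
We need one calculation in weight one.

\begin{Lemma}\label{LZero}
The projective supermodule $(1_\rho\otimes1_{\bl^{1,0}})H_{\theta_1}$ does not have height at most $h$.
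\end{Lemma}

\begin{proof}
Let $\nu$ be the strict partition obtained by adjoining the part $p$ to $\rho$. The parts of $\rho$ not exceeding $p$ are $1,\dots,\ell$. We pass from $\rho$ to $\nu$ as follows. First increase the part $\ell$ to $\ell+1$. Then, for $i=\ell-1,\dots,0$ in turn, increase the part $p-i-1$ to $p-i$, and increase the part $i$ to $i+1$. All intermediate partitions are strict, and the added nodes have residue sequence $\bar\bl^{1,0}$.

Let $\bi$ be this sequence, preceded by the residues of $\rho$ read row by row. By Theorem~\ref{TQ}(iv), $e(\bi)\zeta\bar L(\nu)\ne0$. Hence $\se(\bi)\zeta\bar L(\nu)\ne0$.

The supermodule $1_\bi H_{\theta_1}$ is a sum of copies of the one in the lemma. If it had height at most $h$, then so would $\se(\bi)\cY_r$. The idempotent $\se(\bi)\in\zeta Q(N,r)\zeta$ would then lie in the ideal generated by $\zeta_h$. But $\nu$ has $h+1$ parts, so this ideal kills $\bar L(\nu)$. This is a contradiction.
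\end{proof}

\begin{Theorem}\label{TYoung}
Let $0\le k\le d$ and $m\ge0$. Then
$$\add\cF\bigl(U_{\theta_k}(h+m)\bigr)=\add\bigl(\xi^{[m]}\hT_k\xi^J\bigr).$$
\end{Theorem}

\begin{proof}
Let $\mathcal U_m$ and $\mathcal P_m$ be the sets of isomorphism classes of indecomposables on the left and on the right. Both sets have as many elements as there are multipartitions of $k$ with $h(\la^{(0)})\le m$. For $\mathcal U_m$ this follows from (\ref{EEnd}) and Lemma~\ref{LComb}(i). For $\mathcal P_m$ it follows from Proposition~\ref{PDouble}. So it suffices to prove an inclusion in either direction. Both families increase with $m$. They are constant for $m\ge k$, with values $\mathcal U$ and $\mathcal P$ say.

\emph{Step 1: $\mathcal P=\mathcal U$.} By (\ref{EProj}), each $\xi_\bnu\hT_k\xi^J$ is isomorphic to $\La^\mu\otimes\xi_\bla T_l$. Here $\mu=\nu^{(\ell)}$, and $\bla$ consists of the other non-zero parts of $\bnu$. These may be placed in any order, one in each row after row $|\mu|$. By Proposition~\ref{PTop}, $\La^\mu\cong\cF Y$ for a Young supermodule $Y$. By Proposition~\ref{PInd},
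\begin{equation}\label{EYoung}
\xi_\bnu\hT_k\xi^J\cong\cF(\Ind^\bla Y).
\end{equation}
This is Young by Lemma~\ref{LHeight}. So $\mathcal P\subseteq\mathcal U$.

\emph{Step 2: $\mathcal P_0=\mathcal U_0$.} By Step 1 it suffices to show that a member $X$ of $\mathcal P\setminus\mathcal P_0$ does not have height at most $h$. Write $X=\eps\hT_k\xi^J$, where $\eps$ is a primitive idempotent of degree zero. Its color content $(k_0,\dots,k_\ell)$ has $k_0\ge1$.

For $\bi\in I^k$, let $D_\bi$ be the degree zero part of $(\hA_\ell^{\oplus d})^{\otimes k}e^\bi$. It is a tensor product of tensor spaces. So it is a faithful module for the summand in (T2) whose color content is that of $\bi$. By (T4), applied to $\hA_\ell$,
$$X\xi_\om\cong\bigoplus_{\bi\in I^k}\eps D_\bi\otimes\bigotimes_{t=1}^ke^{[i_t]}\hA_\ell(1-e^{[\ell]})$$
as supermodules over $\A_\ell^{\otimes k}$. Choose $\bi$ of color content $(k_0,\dots,k_\ell)$ with $i_1=0$. Its summand is non-zero. Hence $X\xi_\om$ has the summand $e^{[0]}\A_\ell$ over the first tensor factor.

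By Theorem~\ref{TK}(iii), this means that the restriction of $\cF^{-1}X$ to $H_{\theta_1}$ has the supermodule of Lemma~\ref{LZero} as a summand. (A change of sign of $u$ does not affect the isomorphism type of $e^{[0]}\A_\ell$.) By Lemmas~\ref{LHeight}(i) and \ref{LZero}, $X$ does not have height at most $h$.

\emph{Step 3: $\mathcal P_m=\mathcal U_m$.} Suppose that $\nu^{(0)}$ has at most $m$ non-zero parts. In (\ref{EYoung}), put the parts of color $0$ last. The supermodule obtained by inducing along all the other parts has height at most $h$, by Proposition~\ref{PInd} and Step 2 in the appropriate weight. Each part $t$ of color $0$ then contributes a summand of the functor
$$\Ind_0^{2t}\Ind_1^{2t}\cdots\Ind_{\ell-1}^{2t}\Ind_\ell^t.$$
By Lemma~\ref{LHeight}, this raises the height by at most one. So $\mathcal P_m\subseteq\mathcal U_m$.
\end{proof}

\subsection{Theorems A and B}

\begin{proof}[Proof of Theorem A]
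Let $\theta=\theta_d$, and let $m_0$ be its coefficient of $\alpha_0$. By (\ref{EEnd}), Theorem~\ref{TYoung} and Proposition~\ref{PDouble},
$$Q^{\rho,d}(n)\otimes\cC_{m_0}\cong\End_{H_\theta}(U_\theta(n))\sM\End_{T_d}(\xi^{[m]}\hT_d\xi^J)\cong\hT_d^{[m]}.$$
Tensor with $\cC_{m_0}$ once more. Since $\cC_{2a}$ is a matrix superalgebra for all $a$, and $m_0\equiv h(\rho)\pmod2$, the theorem follows.
\end{proof}

For Theorem B we use the following known results. The functors $\Ind_i$ and $\Res_i$ are biadjoint up to shifts. They make the graded supermodules over the $H_\theta$ into an integrable $2$-representation of the $\mathfrak{sl}_2$ $2$-category, in its odd version if $i=0$. The structure is given by bimodules and bimodule maps; see \cite{KKO,BE,BK3}. On every integrable Karoubian graded $2$-representation, the Rickard complex induces an equivalence between the bounded homotopy categories of opposite weights. This is proved in \cite[Theorem 6.4]{CR} and \cite[\S5]{R} in the even case, and in \cite{ELV,BK3} in the odd case. Finally, the weights $\La_0-\cont(\rho)-d\delta$ with $d$ fixed form a single Weyl group orbit \cite[\S6.2]{K2}.

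\begin{proof}[Proof of Theorem B]
Let $\La_0-\theta'$ be the reflection of $\La_0-\theta$ in $\alpha_i$. Let $\Theta$ be the Rickard complex of $(H_\theta,H_{\theta'})$-bisupermodules, and let $\Theta^\vee$ be its right adjoint. The terms of both complexes are sums of summands of bimodules that represent words in $\Ind_i$ and $\Res_i$.

For fixed $\eta$ and varying $\beta$, the graded $(H_\eta,H_\beta)$-bisupermodules also form an integrable $2$-representation. So $-\otimes\Theta$ is an equivalence on its homotopy categories, and the unit and counit of the adjunction are invertible there. Taking $\eta=\theta$ and $\eta=\theta'$, and evaluating on the regular bimodules, we obtain homotopy equivalences of complexes of bimodules
$$\Theta\otimes_{H_{\theta'}}\Theta^\vee\simeq H_\theta,\qquad\Theta^\vee\otimes_{H_\theta}\Theta\simeq H_{\theta'}.$$
By Lemma~\ref{LHeight}, the terms of $\Theta$ and $\Theta^\vee$ preserve Young supermodules. Hence $\Theta$ gives an equivalence of supercategories $K^b(\add U_\theta)\simeq K^b(\add U_{\theta'})$.

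Now let $\theta=\cont(\rho)+d\delta$. A sequence of reflections connects $\theta$ to a RoCK block. By Theorem~\ref{TYoung} and Proposition~\ref{PDouble}, $K^b(\add U_\theta)$ is therefore equivalent to the bounded homotopy category of projective $\hT_d$-supermodules. For $n\ge|\rho|+dp$ we have $\add U_\theta(n)=\add U_\theta$. So by (\ref{EEnd}), the image of $U_\theta(n)$ is a tilting complex of $\hT_d$-supermodules with endomorphism superalgebra $Q^{\rho,d}(n)\otimes\cC_{m_0}$.

Tensor this complex with $\cC_{m_0}$ and forget the parity. We get a tilting complex over $\hT_d\otimes\cC_{m_0}$ whose endomorphism algebra is Morita equivalent to $Q^{\rho,d}(n)$. The theorem follows from Rickard's theorem \cite{Ri}, since $m_0\equiv h(\rho)\pmod2$.
\end{proof}

\subsection{Remarks on the range of $n$}
At the smallest value $n=h(\rho)$, Theorem A involves only the colors $1,\dots,\ell$. For $p\ge5$, the algebra $\hT_d^{[0]}$ is the generalized Schur algebra of the extended zigzag algebra with $\ell$ vertices, as in \cite{KM2}. For $p=3$ it is the classical Schur algebra $S(d,d)$. Each increase of $n$ by one adds a row of color $0$, until the full algebra is reached at $n=h(\rho)+d$.

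Theorem B does not extend to all $n$ with $\hT_d^{[n-h(\rho)]}$ in place of the full algebra. For $p=3$, $\rho=\varnothing$ and $d=n=1$, the block $Q(1,3)$ has one simple module, whereas $\hT_1^{[1]}=\hA_1$ has two.

\begin{thebibliography}{KKO}

\bibitem[BE]{BE} J. Brundan and A. Ellis, Super Kac--Moody $2$-categories, \emph{Proc. Lond. Math. Soc.} \textbf{115} (2017), 925--973.

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev, Projective representations of symmetric groups via Sergeev duality, \emph{Math. Z.} \textbf{239} (2002), 27--68.

\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev, Modular representations of the supergroup $Q(n)$, I, \emph{J. Algebra} \textbf{260} (2003), 64--98.

\bibitem[BK3]{BK3} J. Brundan and A. Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric groups, arXiv:2203.14149.

\bibitem[CK]{CK} J. Chuang and R. Kessar, Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture, \emph{Bull. Lond. Math. Soc.} \textbf{34} (2002), 174--184.

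\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem[CT]{CT} J. Chuang and K. M. Tan, Filtrations in Rouquier blocks of symmetric groups and Schur algebras, \emph{Proc. Lond. Math. Soc.} \textbf{86} (2003), 685--706.

\bibitem[D]{D} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} \textbf{212} (1993), 39--60.

\bibitem[ELV]{ELV} M. Ebert, A. Lauda and L. Vera, Derived superequivalences for spin symmetric groups and odd $\mathfrak{sl}_2$-categorifications, arXiv:2203.14153.

\bibitem[EK1]{EK1} A. Evseev and A. Kleshchev, Turner doubles and generalized Schur algebras, \emph{Adv. Math.} \textbf{317} (2017), 665--717.

\bibitem[EK2]{EK2} A. Evseev and A. Kleshchev, Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality, \emph{Ann. of Math.} \textbf{188} (2018), 453--512.

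\bibitem[G]{G} J. A. Green, \emph{Polynomial Representations of $GL_n$}, 2nd edition, Springer, 2007.

\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras, \emph{Math. Z.} \textbf{268} (2011), 1091--1158.

\bibitem[HY]{HY} J. Hong and O. Yacobi, Polynomial functors and categorifications of Fock space II, \emph{Adv. Math.} \textbf{237} (2013), 360--403.

\bibitem[KKO]{KKO} S.-J. Kang, M. Kashiwara and S.-j. Oh, Supercategorification of quantum Kac--Moody algebras, \emph{Adv. Math.} \textbf{242} (2013), 116--162; II, \emph{Adv. Math.} \textbf{265} (2014), 169--240.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, Quiver Hecke superalgebras, \emph{J. Reine Angew. Math.} \textbf{711} (2016), 1--54.

\bibitem[K1]{K1} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

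\bibitem[K2]{K2} A. Kleshchev, RoCK blocks of double covers of symmetric groups and generalized Schur algebras, arXiv:2411.03653.

\bibitem[K3]{K3} A. Kleshchev, Imaginary Schur--Weyl duality for quiver Hecke superalgebras, arXiv:2411.02735.

\bibitem[KL]{KL} A. Kleshchev and M. Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, \emph{Mem. Amer. Math. Soc.}; arXiv:2201.06870.

\bibitem[KM1]{KM1} A. Kleshchev and R. Muth, Generalized Schur algebras, \emph{Algebra Number Theory} \textbf{14} (2020), 501--544.

\bibitem[KM2]{KM2} A. Kleshchev and R. Muth, Schurifying quasi-hereditary algebras, \emph{Proc. Lond. Math. Soc.} \textbf{125} (2022), 626--680.

\bibitem[KW]{KW} A. Kleshchev and I. Weinschelbaum, Good filtrations for generalized Schur algebras, \emph{Transform. Groups}.

\bibitem[N]{N} M. Nazarov, Young's symmetrizers for projective representations of the symmetric group, \emph{Adv. Math.} \textbf{127} (1997), 190--257.

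\bibitem[Ri]{Ri} J. Rickard, Morita theory for derived categories, \emph{J. Lond. Math. Soc.} \textbf{39} (1989), 436--456.

\bibitem[R]{R} R. Rouquier, $2$-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[S]{S} A. Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$, \emph{Math. USSR Sb.} \textbf{51} (1985), 419--427.

\bibitem[T]{T} W. Turner, Rock blocks, \emph{Mem. Amer. Math. Soc.} \textbf{202} (2009), no.~947.

\end{thebibliography}

\end{document}
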